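\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bsi}{\boldsymbol{\sigma}}
\newcommand{\tS}{\widetilde{\Sigma}}
\DeclareMathOperator{\gr}{gr}
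\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hocolim}{hocolim}
\newcommand{\heading}[1]{\medskip\begin{center}\emph{#1}\end{center}\medskip}

\begin{document}

\title{Ellipticity of Polar Manifolds and their Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A closed manifold with many symmetries often has a small loop space. Given a field $k$, call a simply connected space $X$ \emph{$k$-elliptic} if $\sum_{d\le n}\dim H_d(\Omega X;k)$ is bounded by a polynomial in $n$. For closed manifolds and $k=\Q$ this is rational ellipticity \cite{FHT}. It holds for homogeneous spaces and in cohomogeneity one \cite{GH}, and the Bott conjecture predicts it in nonnegative curvature.

A natural class in higher cohomogeneity is that of \emph{polar} actions, where an immersed submanifold $\Sigma$, the \emph{section}, meets every orbit and does so orthogonally. Grove and Ziller \cite{GZ} showed how to rebuild a simply connected polar manifold from a chamber in $\Sigma$ and the isotropy groups along it. Their main topological result, \cite[Theorem C]{GZ}, says that a closed such manifold is $k$-elliptic for all $k$ if $\Sigma$ is flat or has constant positive curvature. They conjectured that it is rationally hyperbolic if $\Sigma$ has constant negative curvature.

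Both statements have been taken further. After the work of Grove, Wilking and Yeager in cohomogeneity two \cite{GWY}, Khalili Samani and Radeschi \cite{KR} proved rational ellipticity whenever the orbit space is also a quotient of a manifold of zero topological entropy. They asked whether that manifold need only be rationally elliptic. Mendes, Minuzzo and Radeschi \cite{MMR} answered this in the negative, and disproved the conjecture by examples of cohomogeneity two. They also treated actions, polar or not, whose quotient is a good orbifold without conjugate points. If the principal orbit $G/H$ satisfies
\begin{center}
(P)\qquad $|\pi_0(H)|$ is odd, or $H^1(G/H;\Z_2)=0$,
\end{center}
they showed that the manifold is rationally elliptic exactly when the quotient is flat. These results rest on counting geodesics, and so each needs a hypothesis on the geometry of the quotient.

\smallskip

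Our aim is to remove all such hypotheses for polar actions. Throughout, $M$ is a closed simply connected manifold with a polar action of a compact connected group $G$. The orbifold fundamental group $W$ of $M/G$ is a Coxeter group, and acts cocompactly on the universal cover $\tS$ of the section. We say that \emph{the section is $k$-elliptic} if $W$ is virtually abelian and $\tS$ is $k$-elliptic. Each face of $M/G$ has an isotropy group $K_s$, and $G/H\to G/K_s$ is a sphere bundle. The dimension $m_s$ of its fiber is the \emph{multiplicity} of the face.

\begin{main}\label{A}
Let $k$ be a field.
\begin{enumerate}
\item[(a)] If the section is $k$-elliptic, then so is $M$.
\item[(b)] The converse holds if $k$ has characteristic $2$. It holds in every characteristic if the sphere bundles $G/H\to G/K_s$ are orientable.
\end{enumerate}
\end{main}

Part (a) contains the theorem of Grove and Ziller, where $\tS$ is a Euclidean space or a sphere. The orientability in (b) follows from (P). In no characteristic other than $2$ can it simply be omitted. Indeed, for every odd prime $q$ we exhibit an $M$ that is elliptic over all fields, although its section is not elliptic in characteristic $q$.

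\smallskip

Theorem \ref{A} comes from a formula. Fix a regular point $p$. Let $F$ be the space of paths in $M$ from $p$ to the orbit $Gp$. For $w\in W$, let $P_w\simeq\Omega\tS$ be the space of paths in $\tS$ from $p$ to $wp$. We will filter the homology of $P_w$ by the number of walls a path crosses, counted with multiplicities. The filtration is built from the chamber and the numbers $m_s$ alone.

\begin{main}\label{B}
For every field $k$ and every $n$,
\[
\dim H_n(F;k)\ \le\ \sum_{w\in W}\ \sum_{d+r=n}\dim \gr_r H_d(P_w;k).
\]
Equality holds under either hypothesis of Theorem \ref{A}(b).
\end{main}

When $\tS$ is contractible, this reduces to the count of Bott and Samelson \cite{BS} used in \cite{MMR}. In general the energy function need not be perfect, and we use the nil-Hecke ring of Kostant and Kumar \cite{KK} in its place.

\smallskip

We then turn to the conjecture when the sphere bundles are not orientable. Call a codimension two stratum of $M/G$ \emph{bad} if its slice representation is orbit equivalent, up to a trivial summand, to the isotropy representation of one of
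\[
\SU(3)/\SO(3),\qquad \mathsf{G}_2/\SO(4),\qquad \SO(n+2)/\SO(2)\SO(n)\quad (n\ge 3 \text{ odd}).
\]

\begin{main}\label{C}
Suppose that $W$ is not virtually abelian, as is the case for hyperbolic sections. If $M/G$ has no bad stratum, then $M$ is not $k$-elliptic for any field $k$.

No space can be removed from the list. For each of them there is a rationally elliptic polar manifold with hyperbolic section, all of whose bad strata are of that type.
\end{main}

Thus a local condition suffices for the Grove--Ziller conjecture, and the condition is optimal. We also give a counterexample to the conjecture in cohomogeneity three.

\smallskip

Section 1 collects the structure theory we need. In Section 2 we model the path spaces of $M$ and of $\tS$ over a common partially ordered set. Theorems \ref{A} and \ref{B} are proved in Section 3. Section 4 contains the proof of Theorem \ref{C} and the examples.

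\section{Preliminaries}

Homology has coefficients in $k$ unless stated otherwise. A finite cover of $G$ has the same orbits, so we may assume that $G=T\times G'$, with $T$ a torus and $G'$ simply connected.

Since $M$ is simply connected, the action is Coxeter polar. We use the following facts from \cite[Sections 2 and 3]{GZ}; see also \cite{AT}.

\begin{itemize}
\item A chamber $C\subset\Sigma$ is a compact manifold with corners, isometric to $M/G$. It has finitely many connected faces $C_s$, $s\in S$. Put $J(z)=\{s\mid z\in C_s\}$. The isotropy group at $z\in C$ is $K_{J(z)}$, where $K_J$ is generated by $H$ and the $K_s$ with $s\in J$. Moreover $K_s/H=\Sph^{m_s}$ with $m_s\ge1$. Hence $M=(G\times C)/\!\sim$, where $(g,z)\sim(gh,z)$ for $h\in K_{J(z)}$.

\item Two faces that meet do so at a constant angle $\pi/n_{st}$, with $n_{st}\in\{2,3,4,6\}$. For disjoint faces put $n_{st}=\infty$. Let $W$ be the Coxeter group of $(n_{st})$, with standard subgroups $W_J$. The space $\tS=(W\times C)/\!\sim$, formed with $W_J$ in place of $K_J$, covers $\Sigma$. There is a homomorphism $W\to N_G(H)/H$ that takes $s$ to a nontrivial element of $K_s/H$.

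\item The slice representation at $z$ is orbit equivalent to the sum of a trivial representation and the isotropy representation of a symmetric space with Weyl group $W_{J(z)}$. In particular $m_s=m_t$ if $n_{st}=3$.
\end{itemize}

As $G$ is connected, $C$ is simply connected. So is $\tS$, by \cite[Theorem 9.1.3]{Da}. We take $p$ in the interior of $C$. A Coxeter group is virtually abelian exactly when its irreducible factors are finite or affine, and otherwise it has exponential growth \cite[Section 17.2]{Da}. The length function of $W$ is denoted by $\ell$.

\smallskip

The \emph{weight} of a word $\bs=s_1\dots s_j$ in the alphabet $S$ is $m(\bs)=\sum m_{s_i}$. Braid moves preserve it. The Bott--Samelson manifold $\Gamma(\bs)$ consists of the \emph{galleries} $(g_0,\dots,g_j)$ in $G/H$, that is, sequences in which $g_0=eH$ and $g_{i-1},g_i$ have the same image in $G/K_{s_i}$. It is an iterated sphere bundle of dimension $m(\bs)$. Let $\Gamma^\circ(\bs)$ be the subset where $g_{i-1}\ne g_i$ for all $i$.

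Choose maps $\kappa_s\colon D^{m_s}\to K_s$ lifting characteristic maps of the cells $K_s/H\setminus\{eH\}$. Then
\begin{equation}\label{char}
(z_1,\dots,z_j)\mapsto\big(\kappa_{s_1}(z_1)\cdots\kappa_{s_i}(z_i)H\big)_{0\le i\le j}
\end{equation}
is a characteristic map for $\Gamma^\circ(\bs)$. Thus $\Gamma(\bs)$ is a CW complex with one cell $\Gamma^\circ(\bs')$ for each subword $\bs'$.

For $J=J(z)$, the orbit $K_J/H$ is the set of chambers of the Tits building of the slice representation (see e.g.\ \cite{FGT}). We need two standard properties of buildings \cite[Chapter 5]{AB}.
\begin{itemize}
\item[(B1)] If $\bs$ is a reduced word for $u\in W_J$, then the end point map is a bijection from $\Gamma^\circ(\bs)$ to the set of chambers at Weyl distance $u$ from $eH$.
\item[(B2)] For $I\subset J$, each fiber of $K_J/H\to K_J/K_I$ contains exactly one chamber whose Weyl distance $u$ from $eH$ is the shortest element of $uW_I$.
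\end{itemize}

Finally we relate $F$ to $\Omega M$. By a \emph{local system} on $F$ we mean one of finite rank that is pulled back from $G/H$ by the end point map.

\begin{lem}\label{fiber}
If $M$ is $k$-elliptic, then $H_*(F)$ has polynomial growth. If $H_*(F;\cL)$ has polynomial growth for every local system $\cL$, then $M$ is $k$-elliptic.
\end{lem}

\begin{proof}
The first claim follows from the fibration $\Omega M\to F\to G/H$, whose base is a finite complex.

For the second, let $\hat F=\{(\gamma,g)\in F\times G\mid\gamma(1)=gp\}$. This is the pullback of the $H$-bundle $G\to G/H$, so $H_*(\hat F)$ has polynomial growth by the Serre spectral sequence. The product $(\gamma,g)(\gamma',g')=(\gamma*g\gamma',gg')$ makes $\hat F$ an H-space.

Let $F'$ be the fiber of $\hat F\to G\to T$. This fibration is onto on $\pi_1$, because $M$ is simply connected. Multiplying lifts of the circle factors of $T$ gives a section, and hence a weak equivalence $T\times F'\to\hat F$. So $H_*(F')$ has polynomial growth. There is a fibration $\Omega G'\to\Omega M\to F'$, pulled back from the path fibration of the simply connected group $G'$. Since $H_*(\Omega G')$ has polynomial growth \cite{Bo}, so does $H_*(\Omega M)$.
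\end{proof}

\section{Path Spaces, Itineraries and Cells}

Triangulate $C$ so that $p$ is a vertex and the faces are subcomplexes. For a simplex $\sigma$, let $U_\sigma$ be its open star and let $J(\sigma)=\{s\mid\sigma\subset C_s\}$. We write $K_\sigma$ and $W_\sigma$ for the corresponding groups. Note that $J(z)\subset J(\sigma)$ for all $z\in U_\sigma$.

\heading{A common model}

An \emph{itinerary} is a sequence of simplices $\bsi=(\sigma_1,\dots,\sigma_N)$, with $N$ a power of $2$ and $\sigma_1=\sigma_N=p$, in which $\sigma_a$ and $\sigma_{a+1}$ span a simplex $\tau_a$. Put $\tau_0=\tau_N=p$. We identify $\bsi$ with $(\sigma_1,\sigma_1,\dots,\sigma_N,\sigma_N)$. We write $\bsi'\le\bsi$ if, for a common $N$, we have $\sigma'_a\supset\sigma_a$ for all $a$. This defines a partially ordered set $\cP$.

Let $B(\bsi)$ be the compact space of sequences $(y_0,\dots,y_N)$, with $y_a\in G/K_{\tau_a}$ and $y_0=eH$, such that $y_{a-1}$ and $y_a$ have the same image in $G/K_{\sigma_a}$. Replacing $G$ and $K_\sigma$ by $W$ and $W_\sigma$ gives a finite set $\cW(\bsi)$. It is the disjoint union of the sets $\cW_w(\bsi)$ on which $y_N=w$. All of these are unchanged by doubling $\bsi$, and are covariant functors on $\cP$.

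\begin{lem}[Path Spaces]\label{model}
The space $F$ is weakly equivalent to $\hocolim_\cP B$ over $G/H$, and $P_w$ is weakly equivalent to $\hocolim_\cP\cW_w$.
\end{lem}

\begin{proof}
Let $F(\bsi)\subset F$ be the open set of paths whose projection to $C$ maps $[\frac{a-1}N,\frac aN]$ into $U_{\sigma_a}$ for every $a$. Every path lies in some $F(\bsi)$. An intersection of two such sets is empty or is again of this form, for a common lower bound of the two itineraries. The itineraries of a given path therefore form a nonempty downward directed set, which is contractible. By \cite[Theorem A.3.1]{Lu}, the map $\hocolim_\cP F(\bsi)\to F$ is a weak equivalence.

The preimage of $U_\sigma$ in $M$ maps to $G/K_\sigma$ by $gz\mapsto gK_\sigma$, naturally in $\sigma$. This map is a homotopy equivalence, since the linear contraction of $U_\sigma$ to the barycenter of $\sigma$ never decreases $J(z)$. We obtain a natural weak equivalence from $F(\bsi)$ to the space of sequences $(y_a)$ together with paths in $G/K_{\sigma_a}$ joining the images of $y_{a-1}$ and $y_a$. The constant paths form the subspace $B(\bsi)$. Its inclusion is a weak equivalence because the maps $G/K_{\tau_a}\to G/K_{\sigma_a}$ are fibrations.

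The proof for $P_w$ is the same.
\end{proof}

For a functor $A$ from $\cP$ to vector spaces, let $H_*(\cP;A)$ be the homology of the usual complex, which is $\bigoplus_{\bsi_0<\dots<\bsi_d}A(\bsi_0)$ in degree $d$. Thus $H_*(P_w)=H_*(\cP;k\cW_w)$.

\smallskip

A \emph{$\bsi$-word} is a word divided into $N$ consecutive blocks, possibly empty, such that block $a$ has letters in $J(\sigma_a)$. It represents the element of $\cW(\bsi)$ in which $y_a$ is the coset of the product of the first $a$ blocks. The weight $m(x)$ of $x\in\cW(\bsi)$ is the least weight of a $\bsi$-word representing $x$. Words of that weight are called \emph{minimal}.

The maps $\cW(\bsi')\to\cW(\bsi)$ do not increase weights. So the elements of weight at most $r$ form subfunctors $\cW_w^{\le r}$ and $\cW^{\le r}$. The filtration of $H_d(P_w)$ in Theorem \ref{B} is by the images of $H_d(\cP;k\cW_w^{\le r})$. We also put
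\[
\cN_{w,r}=k\cW_w^{\le r}/k\cW_w^{\le r-1}.
\]

\heading{Cells and their orientations}

The following moves do not change the element represented by a $\bsi$-word:
\begin{enumerate}
\item[(i)] a braid move within a block;
\item[(ii)] shifting a letter of $J(\tau_a)$ across the division between blocks $a$ and $a+1$;
\item[(iii)] deleting a pair $ss$ within a block.
\end{enumerate}
Call a $\bsi$-word \emph{normal} if each block $a$ is a reduced word for an element $u_a$ that is shortest in $u_aW_{\tau_a}$. The element represented determines $u_1,u_2,\dots$ in turn. Working from left to right with Tits' solution of the word problem \cite[Theorem 3.4.2]{Da}, we can make any $\bsi$-word normal by these moves. Only (iii) changes the weight, so we conclude:

\begin{itemize}
\item Two minimal words for the same element are related by (i) and (ii).
\item A word that is not minimal can be changed by (i) and (ii) into one to which (iii) applies.
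\end{itemize}

A $\bsi$-word $\bs$ also defines a map $f_\bs\colon\Gamma(\bs)\to B(\bsi)$. It records the image in $G/K_{\tau_a}$ of the chamber reached at the end of block $a$.

\begin{lem}[Cells]\label{cells}
The space $B(\bsi)$ is a CW complex with one cell $e_x$ of dimension $m(x)$ for each $x\in\cW(\bsi)$. If $\bs$ is a minimal word for $x$, then $f_\bs$ maps $\Gamma^\circ(\bs)$ homeomorphically onto $e_x$. If $\bs$ is not minimal, then $f_\bs$ maps $\Gamma^\circ(\bs)$ into the skeleton of dimension $m(\bs)-1$.
\end{lem}

\begin{proof}
Move (ii) does not change $f_\bs$. By (B1), a move (i) from $\bs$ to $\bs'$ identifies $\Gamma^\circ(\bs)$ with $\Gamma^\circ(\bs')$, keeping the two end chambers of the altered segment and all chambers outside it. This identification commutes with $f_\bs$ and $f_{\bs'}$. Hence $e_x=f_\bs(\Gamma^\circ(\bs))$ does not depend on the minimal word $\bs$. Applying (B2) and (B1) to one block after another, we see that the sets $e_x$ partition $B(\bsi)$, and that $f_\bs$ is injective on $\Gamma^\circ(\bs)$ for normal $\bs$.

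If a block contains $ss$, then the image of $f_\bs$ lies in the image of the map for the word with one $s$ omitted. Induction on the weight now shows that for non-minimal $\bs$, the set $f_\bs(\Gamma^\circ(\bs))$ lies in the union of the $e_x$ with $m(x)<m(\bs)$. For any $\bs$, the same holds for the images of the proper subwords. Composing \eqref{char} with $f_\bs$ therefore gives characteristic maps.
\end{proof}

A $\bsi'$-word is a $\bsi$-word whenever $\bsi'\le\bsi$. So the maps $B(\bsi')\to B(\bsi)$ are cellular, and they treat the cells just as the maps of $\cN_{w,r}$ treat basis elements. It remains to check the signs.

\begin{lem}[Orientations]\label{orient}
For a local system $\cL$, the cellular chain groups satisfy
\[
C_r(B(\bsi);\cL)\cong\bigoplus_{w\in W}\cN_{w,r}(\bsi)\otimes\cL_{wH},
\]
naturally in $\bsi$.
\end{lem}

\begin{proof}
For a word $\bs$ put $w_i=s_1\cdots s_i$. The gallery $(w_iH)$ lies in $\Gamma^\circ(\bs)$. It is respected by the identifications coming from (i) and (ii), and its end point identifies the coefficients of the cell with $\cL_{w_jH}$. We orient $\Gamma^\circ(\bs)$ at this gallery, in a way that depends only on the word and is invariant under braid moves.

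Describe a tangent vector to $G/H$ at $w_iH$ as the value of a Killing field $\xi_i\in\mathfrak g/\mathfrak h$. The tangent space of $\Gamma(\bs)$ is given by $\xi_0=0$ and
\[
\xi_i-\xi_{i-1}\in V_i:=\Ad(w_{i-1})\mathfrak k_{s_i}/\mathfrak h .
\]
These differences identify it with the external direct sum $\bigoplus V_i$.

Consider a braid move in the letters $s,t$. The $n_{st}$ subspaces $V_i$ involved are the root spaces of the $n_{st}$ mirrors of a rank two slice representation. Their sum in $\mathfrak g/\mathfrak h$ is direct, and after the move they occur in the reverse order. The identification of the two cells preserves the sum of the corresponding differences. So its differential just reorders these summands.

Label $V_i$ by the pair $(\rho_i,\nu_i)$, where $\rho_i=w_{i-1}s_iw_{i-1}^{-1}\in W$ and $\nu_i$ is the number of indices $i'\le i$ with $\rho_{i'}=\rho_i$. A braid move reverses a string of distinct reflections $\rho_i$, so every summand keeps its label. Fix a total order on the set of all labels, and an orientation of every linear subspace of $\mathfrak g/\mathfrak h$. Ordering the summands by their labels gives the required orientation.
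\end{proof}

The homotopy colimit of $B$ is a CW complex with cells $\Delta^d\times e_x$. Its cellular chain complex $\cT$ is the total complex of the double complex
\[
\bigoplus_{\bsi_0<\dots<\bsi_d}C_r(B(\bsi_0);\cL).
\]
Filtering by $r$ and using Lemma \ref{orient}, we obtain
\begin{equation}\label{bound}
\dim H_n(F;\cL)\le\rk\cL\cdot\sum_{w\in W}\ \sum_{d+r=n}\dim H_d(\cP;\cN_{w,r}).
\end{equation}

Under either hypothesis of Theorem \ref{A}(b), the manifolds $\Gamma(\bs)$ are orientable over $k$, so their top cells are cycles. For $\cL=k$ the cellular differential of every $B(\bsi)$ then vanishes. In that case $\cT$ splits according to $r$, and \emph{equality holds in \eqref{bound}}.

\section{Comparison with the Section}

\heading{The nil-Hecke ring}

A priori, the groups in \eqref{bound} only form the first page of a spectral sequence converging to $H_*(P_w)$. The key point is that this spectral sequence degenerates.

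\begin{prop}[Degeneration]\label{degen}
The maps $H_d(\cP;k\cW_w^{\le r})\to H_d(P_w)$ are injective. Consequently $H_d(\cP;\cN_{w,r})=\gr_rH_d(P_w)$.
\end{prop}

\begin{proof}
Choose a generalized Cartan matrix with $a_{st}a_{ts}=0,1,2,3,4$ for $n_{st}=2,3,4,6,\infty$ respectively. Its Weyl group is $W$, which acts on the root lattice $\Lambda=\bigoplus\Z\alpha_s$. Let $E$ be the field of fractions of the symmetric algebra of $\Lambda\otimes k$. In the twisted group ring $E\rtimes W$ put
\[
D_s=\alpha_s^{-1}(1-s).
\]
These elements satisfy $D_s^2=0$ and the braid relations \cite[Section 4]{KK}. This holds in every characteristic. Indeed, the relations are identities over $\Z$ with only real roots in the denominators, and real roots are primitive in $\Lambda$, hence nonzero in $\Lambda\otimes k$.

Let $A_\sigma=E\rtimes W_\sigma$. For $\tau\supset\sigma$ it is a free right $A_\tau$-module on the shortest coset representatives. Therefore
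\[
A_{\sigma_1}\otimes_{A_{\tau_1}}A_{\sigma_2}\otimes\dots\otimes_{A_{\tau_{N-1}}}A_{\sigma_N}=E\otimes_kk\cW(\bsi)
\]
as left $E$-vector spaces, naturally in $\bsi$. For a $\bsi$-word $\bs$, let $D(\bs)$ be the tensor whose $a$-th factor is the product of the $D_s$ along block $a$. It is unchanged by (i) and (ii), and it vanishes if (iii) applies. So $D(\bs)=0$ unless $\bs$ is minimal, and in that case it depends only on the element $x$ represented by $\bs$. Call it $D(x)$.

Expanding the product shows that $D(x)$ is a nonzero multiple of $x$ plus elements of smaller weight. Hence the $D(x)$ with $m(x)\le r$ form a basis of $E\otimes k\cW^{\le r}(\bsi)$. A map $\bsi'\le\bsi$ takes $D(x')$ either to zero or to some $D(x)$ with $m(x)=m(x')$. So the $D(x)$ with $m(x)>r$ span a subfunctor complementary to $E\otimes k\cW^{\le r}$.

It follows that $H_d(\cP;k\cW^{\le r})\to H_d(\cP;k\cW)$ is injective after tensoring with $E$, and hence injective. This map is the direct sum over $w$ of the maps in the statement. The second claim follows from the long exact sequences.
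\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Combine \eqref{bound}, and its equality case, with Proposition \ref{degen}.
\end{proof}

\heading{Growth of the Betti numbers}

\begin{proof}[Proof of Theorem \ref{A}]
(a) Every element of $\cW_w(\bsi)$ has weight at least $\ell(w)$. By \eqref{bound} and Proposition \ref{degen},
\[
\sum_{j\le n}\dim H_j(F;\cL)\le\rk\cL\cdot\#\{w\mid\ell(w)\le n\}\cdot\sum_{d\le n}\dim H_d(\Omega\tS).
\]
If the section is $k$-elliptic, the right side grows polynomially, and Lemma \ref{fiber} applies.

\smallskip

(b) Let $M$ be $k$-elliptic, and suppose that equality holds in Theorem \ref{B}. The letter $c$ will denote various constants. Let $P=\coprod_w P_w$. Say that a class in $H_*(P)$ has \emph{size} at most $L$ if it comes from the subspace of $L$-Lipschitz paths. Let $\beta(n)$ be the dimension of the space of classes of degree and size at most $n$.

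The open stars of the vertices cover $C$, and this cover has a Lebesgue number. So there is an $N\le cn$ such that every $n$-Lipschitz path has an itinerary with $N$ terms. The proof of Lemma \ref{model} applies equally to the set of itineraries with $N$ terms. For these, all elements of $\cW(\bsi)$ have weight at most $cN$, since the groups $W_\sigma$ are finite. Thus classes of size at most $n$ have filtration at most $cn$, and Theorem \ref{B} gives
\[
\beta(n)\le\sum_{j\le cn}\dim H_j(F).
\]
By Lemma \ref{fiber}, $\beta$ grows polynomially. In degree zero this says that $W$ has polynomial growth. So $W$ is virtually abelian.

\smallskip

Let $\Omega$ be the monoid of $1$-Lipschitz Moore loops $[0,L]\to\tS$ based at $p$. Approximation by broken geodesics shows that it is weakly equivalent to $\Omega\tS$. Size is subadditive under the Pontryagin product. The group $W$ acts on $H_*(\Omega)$ by translating loops and joining them to $p$, and $w$ increases sizes by at most $c\,\ell(w)$.

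We claim that $H_*(\tS)$ is finite dimensional. If not, let $d+1\ge2$ be the first degree in which it is infinite dimensional. By the Serre spectral sequence of the path fibration, $H_i(\Omega)$ is finite dimensional for $i<d$. Moreover the suspension $H_d(\Omega)\to H_{d+1}(\tS)$, which is $W$-equivariant, has finite dimensional kernel and cokernel.

The ring $kW$ is Noetherian and $W$ acts cocompactly. So $H_{d+1}(\tS)$, and with it $H_d(\Omega)$, is a finitely generated $kW$-module. Some $\zeta\in H_d(\Omega)$ therefore generates an infinite dimensional submodule. The spans of the sets $\{w\zeta\mid\ell(w)\le j\}$ then increase strictly with $j$. The primitive elements have finite codimension in $H_d(\Omega)$, because the reduced coproduct takes values in a finite dimensional space. Hence there are linearly independent primitive classes $\zeta_1,\zeta_2,\dots$ of degree $d$, with $\zeta_j$ of size at most $cj$.

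The products $\zeta_{j_1}\cdots\zeta_{j_i}$ with $j_1<\dots<j_i\le n$ are linearly independent. Indeed, the component in $H_d(\Omega)^{\otimes i}$ of the iterated coproduct of such a product is the signed sum of the permutations of $\zeta_{j_1}\otimes\dots\otimes\zeta_{j_i}$. Thus $\beta(cn^2)\ge2^n$. This contradiction proves the claim.

\smallskip

We finish with a version of Gromov's length estimate \cite{Gr}. The minimal Adams--Hilton model \cite{AH,BL} is a quasi-isomorphism of chain algebras from a tensor algebra on a graded space $V$ to the singular chains of $\Omega$, where $V_i\cong H_{i+1}(\tS)$ for $i\ge1$ and $V_0=0$. By the claim, $V$ is finite dimensional. So its image consists of chains of loops with $L\le c$. A monomial of degree $d$ has at most $d$ factors, and hence every class in $H_d(\Omega)$ has size at most $cd$. This gives $\sum_{d\le n}\dim H_d(\Omega)\le\beta(cn)$, so $\tS$ is $k$-elliptic.
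\end{proof}

\begin{cor}
Suppose that $\Sigma$ has nonnegative Ricci curvature, so that $\tS=\R^a\times Y$ with $Y$ compact \cite{CG}. If $Y$ is $k$-elliptic, then so is $M$. In particular, a counterexample to the Bott conjecture of least dimension has no nontrivial isometric polar action of a compact connected group.
\end{cor}

\begin{proof}
By volume comparison $W$ has polynomial growth, so Theorem \ref{A}(a) applies. For the last claim, recall that sections are totally geodesic. If $M$ has nonnegative sectional curvature, then so does $Y$, and $\dim Y<\dim M$.
\end{proof}

\section{Non-orientable Strata and Examples}

\heading{Twisted faces}

Let $\chi_\bs(h)=\pm1$ be the degree with which $h\in H$ acts on the cell $\Gamma^\circ(\bs)$. For a single letter, $\chi_s$ is trivial exactly when $G/H\to G/K_s$ is orientable. Otherwise we call $s$ \emph{twisted}.

If $m_t=1$, we take $\kappa_t$ to be a path from $e$ to an element $h_t\in H$. We say that $t$ \emph{twists} $s$ if $m_t=1$ and $\chi_s(h_t)=-1$. No letter twists itself, since $h_t$ lies in the identity component of $K_t$.

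\begin{lem}\label{twist}
Every twisted letter $s$ is twisted by some letter $t$. If $M/G$ has no bad stratum and $t$ twists $s$, then $n_{st}=\infty$.
\end{lem}

\begin{proof}
The strata of codimension two in $M$ lie over the faces of multiplicity one, and all other singular strata have higher codimension. As $M$ is simply connected, the circles $K_t/H$ with $m_t=1$ normally generate $\pi_1(G/H)$. Hence the $h_t$ normally generate $\pi_0(H)$, which proves the first claim.

Now suppose that $m_t=1$ and that $C_s$ meets $C_t$ in a stratum that is not bad. By the classification of symmetric spaces of rank two, either $n_{st}=2$, or $n_{st}=4$ with $m_s$ even and the space is $\SO(m_s+4)/\SO(2)\SO(m_s+2)$. The singular orbit $K_{\{s,t\}}/K_s$ is a circle in the first case, and $(\Sph^1\times\Sph^{m_s+1})/\pm1$ in the second. Both are orientable. Hence so is their normal sphere bundle $K_{\{s,t\}}/H$ in the unit sphere of the slice. Its holonomy along the loop $\kappa_t$ is $h_t$, so $\chi_s(h_t)=1$.
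\end{proof}

Call the $i$-th letter of $\bs=s_1\dots s_j$ \emph{active} if $m_{s_i}=1$ and $\chi_{s_{i+1}\dots s_j}(h_{s_i})=-1$. Write $\langle\bs\rangle$ for the cell $\Gamma^\circ(\bs)$ with the product orientation given by \eqref{char}. Only letters of multiplicity one contribute to its boundary. The two faces $z_i=0$ and $z_i=1$ of the characteristic map differ by the action of $h_{s_i}$ on the rest of the gallery. This gives the following formula, which for flag manifolds goes back to Kocherlakota \cite{Ko}:
\begin{equation}\label{boundary}
\partial\langle\bs\rangle=-2\sum_{i\text{ active}}(-1)^{m(s_1\dots s_{i-1})}\langle s_1\dots\widehat{s_i}\dots s_j\rangle .
\end{equation}
The characters can be computed from right to left:
\begin{equation}\label{recursion}
\chi_{s\bs}=\begin{cases}\chi_\bs&\text{if the first letter of $s\bs$ is active,}\\ \chi_s\chi_\bs&\text{otherwise.}\end{cases}
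\end{equation}
The first case holds because \eqref{boundary} is $H$-equivariant. In the second case $\chi_\bs$ extends to $K_s$. The fibers of $K_s\times_H\Gamma^\circ(\bs)\to K_s/H$ can then be oriented so that $K_s$ acts on the orientations by this extension, and the formula follows.

\begin{proof}[Proof of the first part of Theorem \ref{C}]
By Theorem \ref{A}(b) we may assume that $k$ does not have characteristic $2$. By Lemma \ref{fiber} it suffices to show that $H_*(F)$ grows exponentially.

Take $\cL=k$. The complex $\cT$ maps onto the complex $\cB$ with $\cB_r=H_0(\cP;C_r(B))$. By Proposition \ref{degen}, $\cB_r=\bigoplus_w\gr_rH_0(P_w)$. Each $P_w$ is connected, and every word is a $\bsi$-word for some $\bsi$. So $\cB$ has one basis element for each $w\in W$, whose degree is the weight of a reduced word for $w$. The image of $\langle\bs\rangle$ in $\cB$, which we again write as $\langle\bs\rangle$, is such a basis element up to a sign depending only on $\bs$ if $\bs$ is reduced. Otherwise it is zero. The differential of $\cB$ is given by \eqref{boundary}.

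We can choose the triangulation so that it contains a tree $C'$ through $p$ that meets $\partial C$ in one interior point of each face. Section 2 and Proposition \ref{degen} apply verbatim to $C'$, with $W$ replaced by the free product of the groups $\{1,s\}$. The role of $\tS$ is then played by a tree, whose path spaces are contractible. So for the resulting complexes, the map $\cT'\to\cB'$ is a quasi-isomorphism. Since $\cT'\subset\cT$, we obtain:
\begin{itemize}
\item[($*$)] Suppose that deleting any active letter of $\bs$ leaves two equal letters next to each other. Then $\langle\bs\rangle$ is a cycle in $\cB$, and its class comes from $H_*(F)$.
\end{itemize}

Suppose first that whenever $t$ twists $s$, the pair $\{s,t\}$ is a component of the Coxeter diagram. Removing these infinite dihedral factors leaves a group $W_1$ of exponential growth, none of whose generators is twisted. A reduced word for $w\in W_1$ has no active letter, so ($*$) applies to it. Every word on the right side of \eqref{boundary} contains a twisted letter, by \eqref{recursion}. So the elements of $W_1$ give linearly independent classes, and we are done.

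\smallskip

Otherwise there are letters $s,t,u$ such that $t$ twists $s$, and $u\notin\{s,t\}$ fails to commute with some $v\in\{s,t\}$. Let $v'$ be the other element of $\{s,t\}$. Consider the $2^j$ words $\omega$ that are products of $j$ factors, each equal to $v'v$ or to $v'vuv$. An \emph{expansion} of $\omega$ is obtained by replacing each occurrence of a twisted letter $z$ by a block $zt'z$, where $t'$ is any letter that twists $z$. Expansions exist by Lemma \ref{twist}, and their weight is at most a constant times $j$.

By \eqref{recursion}, the tail of an expansion has character $\chi_z$ if it starts inside a block $zt'z$, after the first $z$. All other tails have trivial character. So the active letters are exactly the middle letters of the blocks. In particular ($*$) applies to expansions, and an expansion determines $\omega$.

We claim that no braid move applies to an expansion. By Lemma \ref{twist}, any two consecutive letters belong to disjoint faces, except possibly for the pair $u,v$. Suppose that $n_{uv}$ is finite. Then neither of $u,v$ twists the other. So an alternating string in $u$ and $v$ has length at most $3$, and at most $2$ if $u$ is twisted. This leaves only the case $n_{uv}=3$. As there is no bad stratum, we then have $m_u=m_v\ge2$, and hence $v=s$ is twisted. By (B1) we have $\chi_{uvu}=\chi_{vuv}$, which by \eqref{recursion} means that $\chi_u=\chi_v$. So $u$ is twisted, and the claim follows. By Tits' theorem, an expansion is the only reduced word for the element it represents.

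Let $\varphi_\omega\colon\cB\to k$ take the value $1$ on $\langle\bv\rangle$ for each expansion $\bv$ of $\omega$, and the value $0$ on the basis elements of all other $w$. We show that $\varphi_\omega$ is a cocycle. Suppose that deleting an active letter from a reduced word $\by$ gives an expansion of $\omega$. The tail after that letter has a nontrivial character. So $\by$ arises from the expansion by enlarging one block to $zt't''z$, where both $t'$ and $t''$ twist $z$. By \eqref{recursion}, the active letters of $\by$ are again the middle letters of its blocks. Deleting $t'$ or $t''$ gives two expansions of $\omega$, which have opposite signs in \eqref{boundary}. Deleting any other active letter gives a word that is not reduced. Hence $\varphi_\omega(\partial\langle\by\rangle)=0$.

Choosing one expansion of each $\omega$, we obtain $2^j$ classes in $H_*(F)$, of degree at most a constant times $j$. The cocycles $\varphi_\omega$ show that they are linearly independent.
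\end{proof}

\heading{Examples}

We use the reconstruction theorem \cite[Theorem A]{GZ}. Let $C$ be a Riemannian Coxeter chamber whose strata are labeled by subgroups of $G$, so that the labels around each stratum are the isotropy groups of a Coxeter polar representation with the same angles. Then there is a polar $G$-manifold with these isotropy groups and orbit space isometric to $C$.

The first example proves the second part of Theorem \ref{C}. In each case the chamber is a quadrilateral with angle sum less than $2\pi$, so the section can be taken to be hyperbolic.

\begin{example}
(a) The isotropy action on $\SU(3)/\SO(3)$ has as chamber a triangle with angles $\pi/3$, whose vertices are fixed points. The connected sum of two copies at a fixed point is a rational homology sphere, and its chamber has four angles $\pi/3$. This example is due to \cite{MMR}.

(b) Let $Q_n=\SO(n+2)/\SO(2)\SO(n)$ with $n\ge3$ odd. The chamber of the isotropy action is a triangle with angles $\pi/4,\pi/4,\pi/2$, and the first two vertices are fixed points. The connected sum of two copies at a fixed point has a chamber with angles $\pi/4,\pi/4,\pi/2,\pi/2$. Since $Q_n$ has the rational cohomology ring of $\mathbb{CP}^n$, the sum has cohomology ring $\Q[a,b]/(ab,a^n\pm b^n)$. This is a complete intersection, so the sum is rationally elliptic.

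(c) Let $G=\SO(4)$ act on $\Sph^7$ by the isotropy representation of $\mathsf G_2/\SO(4)$, with finite principal isotropy group $H$ and singular isotropy groups $K_\pm$. Take a quadrilateral with angles $\pi/6$. Label its sides alternately by $K_+$ and $K_-$, and its vertices by $G$. (See \cite{GZ,MMR} for related $8$-manifolds.) The resulting $M^8$ is simply connected, since the circles $K_\pm/H$ normally generate $\pi_1(G/H)$.

Rationally, $G/H$ has the cohomology of $\Sph^3\times\Sph^3$. The Mayer--Vietoris sequence of $\Sph^7$ gives $H^i(G/H)=H^i(G/K_+)\oplus H^i(G/K_-)$ for $0<i<6$. So the Leray sheaves of $M\to C$ vanish in degrees $1$ and $2$. In degree $3$ we get a subsheaf of a constant sheaf that vanishes at the vertices, and hence has no global sections. Thus $b_1=b_2=b_3=0$. The Euler characteristic is $4$, as only the fixed points contribute. So $b_4=2$, the cohomology ring is a complete intersection, and $M$ is rationally elliptic.
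\end{example}

For the remaining examples, let $D\subset\SO(3)$ be the diagonal subgroup. Let $O_1,O_2\supset D$ be the singular isotropy groups of the irreducible representation on $\R^5$, whose chamber has angle $\pi/3$. Take $G=\SO(3)^a$ and $H=D^a$. Label each face by a group obtained from $H$ by enlarging one factor to $O_1$ or $O_2$. If both groups occur in each factor and $C$ is simply connected, then so is $M$, since the circles $O_i/D$ generate $\pi_1(\SO(3)/D)$.

Let $X_i$ be the union of the faces in which the $i$-th factor is enlarged. With coefficients in $\Z[1/2]$, the space $\SO(3)/D$ has the cohomology of $\Sph^3$, while $\SO(3)/O_i=\mathbb{RP}^2$ is acyclic. The Leray spectral sequence of $M\to C$ therefore has
\begin{equation}\label{leray}
E_2=\bigoplus_{I\subset\{1,\dots,a\}}H^{*-3|I|}\Big(C,\bigcup_{i\in I}X_i\,;\,\Z[1/2]\Big).
\end{equation}

\begin{example}[Cohomogeneity three]
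Choose a Hamiltonian cycle in the edge graph of the dodecahedron. Assign the angle $\pi/2$ to its edges, and $\pi/3$ to the other ten. The angle sum at each vertex exceeds $\pi$, and there are no prismatic circuits of length $3$ or $4$. By Andreev's theorem \cite{RHD}, there is a compact hyperbolic polyhedron $C$ with these angles.

The cycle divides $\partial C$ into two discs $X_1$ and $X_2$. Within each disc the adjacency graph of the faces is a tree. So we can label the faces of $X_1$ by $O_1\times D$ and $O_2\times D$, and those of $X_2$ by $D\times O_1$ and $D\times O_2$, with different labels on adjacent faces. The labels are compatible, the representation at each vertex being $\R^5\oplus\R^2$.

We obtain a simply connected polar $\SO(3)\times\SO(3)$ manifold $M^9$ with $\tS=\mathbb H^3$. By \eqref{leray} it is a $\Z[1/2]$-homology sphere. So it is $k$-elliptic in every characteristic other than $2$. By Theorem \ref{A}(b) it is not elliptic in characteristic $2$.
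\end{example}

\begin{example}[Odd torsion]
Let $q$ be an odd prime and let $C=D^8$. Let $C_s\subset\partial C$ be a smooth regular neighborhood of the Moore space $\Sph^2\cup_qD^3$, and let $C_t$ be the closure of its complement in $\partial C$. Let the two faces meet at the angle $\pi/3$, and label them by $O_1$ and $O_2$, with $G=\SO(3)$. By \eqref{leray}, $M$ is a $\Z[1/2]$-homology sphere.

Both faces are acyclic modulo $2$. By Davis' formula \cite[Theorem 8.1.2]{Da}, $H_*(\tS)$ is the sum of $H_*(C)$, $H_*(C,\partial C)$ and two copies each of $H_*(C,C_s)$ and $H_*(C,C_t)$. So $\tS$ is a mod $2$ homology sphere. Theorem \ref{A}(a) now shows that $M$ is elliptic in characteristic $2$ as well, and hence over all fields.

On the other hand, $\tS$ retracts onto $C\cup sC$, by sending the chambers $sC$ and $stC$ to $sC$ and all others to $C$. This retract is homotopy equivalent to the suspension of $C_s$. Its mod $q$ loop space homology is a tensor algebra on two generators. So the section is not elliptic in characteristic $q$.
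\end{example}

In the presence of bad strata and in characteristic other than $2$, we have no necessary and sufficient condition for ellipticity. When there are none, we expect the following.

\begin{conjecture}
If $M/G$ has no bad stratum, then for every field $k$, the manifold $M$ is $k$-elliptic if and only if its section is.
\end{conjecture}

Theorems \ref{A} and \ref{C} prove this when $\tS$ is contractible. They also prove it when $W$ has no infinite dihedral factor. In that case ellipticity of $M$ forces $W$ to be virtually abelian with all $n_{st}$ finite, so no face is twisted by Lemma \ref{twist}. The case left open is that of a twisted face in an infinite dihedral factor, with $\tS$ not contractible.

\end{document}
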